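\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\newcommand{\F}{{\mathbb F}}
\newcommand{\acF}{\overline{F}}
\newcommand{\cW}{{\mathcal W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of Niho's last conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Helleseth, Katz, and Li proved that two binary m-sequences of length $2^{2m}-1$ related by the decimation $2^{m+2}-3$ have at most five crosscorrelation values when $m$ is even, as Niho had conjectured, and at most six when $m$ is odd.  Their proof depends on a computer expansion of a symmetric polynomial of degree $42$ in seven variables.  We give a short proof of their full theorem by hand.  It rests on an identity satisfied by any two roots of the associated seventh degree polynomial.  Summing this identity over all pairs shows that a certain permutation of the seven roots is odd, and the crosscorrelation is determined by the number of fixed points of that permutation.
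\end{abstract}

\section{Introduction}

Pairs of binary maximum length linear recursive sequences (m-sequences) with low crosscorrelation are useful in communications and ranging, and there has been a long search for pairs whose crosscorrelation takes only a few values.  The question can be phrased in terms of a character sum.  Throughout this paper, $m$ is a positive integer, $q=2^m$, and $F$ is the field of order $q^2$.  We write $F^*$ for its multiplicative group, $\acF$ for its algebraic closure, and $\Tr\colon F\to\F_2$ for the absolute trace.

\begin{definition}[Weil sum]
For a positive integer $d$ and $a\in F$, let
\[
W_{F,d}(a)=\sum_{x\in F}(-1)^{\Tr(x^d+ax)}.
\]
\end{definition}

The exponent $d$ is called {\it degenerate over $F$} if it is congruent to a power of $2$ modulo $q^2-1$.  When $d$ is nondegenerate and coprime to $q^2-1$, these sums have three standard interpretations; see \cite[Section 1]{HKL}.
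\begin{itemize}
\item The numbers $W_{F,d}(a)-1$ with $a\in F^*$ are the crosscorrelation values of an m-sequence of length $q^2-1$ and its decimation by $d$.
\item The numbers $W_{F,d}(a)$ with $a\in F$ form the Walsh spectrum of $x\mapsto x^d$.
\item The numbers $(q^2-W_{F,d}(a))/2$ with $a\in F$ are the nonzero weights of the binary cyclic code with nonzeros $\alpha$ and $\alpha^d$, where $\alpha$ generates $F^*$.
\end{itemize}

Niho's thesis \cite{Niho} studied the exponents $d=s(q-1)+1$ and settled the case $s=2$.  The distribution of values for $s=3$ was found by Dobbertin et al.~\cite{DFHR} and Xia et al.~\cite{XLZH}.  For $s=4$, Niho proved that there are at most eight values, and his last conjecture \cite[Conjecture 4-6(5)]{Niho} asserts that there are at most five when $m$ is even.  Helleseth, Katz, and Li proved the following stronger statement \cite[Theorem 1.3]{HKL}.\footnote{Results of \cite{HKL} are numbered as in the arXiv version dated 8 July 2021.}

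\begin{theorem}[Helleseth--Katz--Li]\label{main}
Let $d=4(q-1)+1$ and $\cW=\{W_{F,d}(a)/q: a\in F^*\}$.
\begin{enumerate}[(i).]
\item For even $m$, we have $\cW\subseteq\{-1,0,1,2,4\}$.
\item For odd $m>1$, we have $\cW\subseteq\{-1,0,1,2,3,4\}$.
\item For $m=1$, the exponent $d$ is degenerate over $F$ and $\cW=\{0,2\}$.
\end{enumerate}
\end{theorem}

Xiong and Yan \cite{XY} have since determined how often each value occurs.  They take Theorem \ref{main} as an input, and the proof in \cite{HKL} is the only earlier one known to us.  That proof considers the sum
\[
S=\sum_{i<j}\frac{r_ir_j}{(r_i+r_j)^2}
\]
over the roots $r_1,\ldots,r_7$ of a certain polynomial, and has two main steps.  The first relates the trace of $S$ to the number of orbits of $x\mapsto x^{-q}$ on the roots, by treating each orbit and each pair of orbits in turn \cite[Section 4]{HKL}.  The second shows that $S=0$, by using a computer to write the numerator of $S$ as a sum of $218$ monomials in the elementary symmetric polynomials \cite[Lemma 5.2 and Appendix]{HKL}.

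We give a self-contained proof of Theorem \ref{main} with no machine computation.  The new ingredient is identity \eqref{pair} below, which turns each summand of $S$ into a polynomial in $r_i$ and $r_j$, so that the sum can be evaluated in one line.  We also dispense with the orbits and their traces.  The sum $S$ is Berlekamp's analogue of the discriminant in characteristic $2$ \cite{Berlekamp}.  As he observed, it equals $T^2+T$, where $T=\sum_{i<j}r_i/(r_i+r_j)$ detects the parity of a permutation of the roots, and we work directly with $T$.  The reduction to counting roots is due to Niho.  The idea of seeking a parity constraint on $x\mapsto x^{-q}$, the discovery that $S$ vanishes, and the factorization used in the inseparable case are due to Helleseth, Katz, and Li.

Section \ref{counting} recalls Niho's reduction.  Section \ref{action} expresses the parity of the map $x\mapsto x^{-q}$ in terms of $T$.  Section \ref{key} shows that $T\in\F_2$ and completes the proof.

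\section{An equivalent root-counting problem}\label{counting}

\begin{definition}[Unit circle and key polynomial]
The {\it unit circle} is the subgroup $U=\{u\in\acF: u^{q+1}=1\}$ of $F^*$.  The {\it key polynomial} for $a\in F$ is
\[
g_a(x)=x^7+ax^4+a^qx^3+1,
\]
and $Z(a)$ denotes the number of its distinct roots in $U$.
\end{definition}

The next lemma is a case of \cite[Theorem 3-5]{Niho}.  We include the usual proof.

\begin{lemma}\label{niho}
If $d=4(q-1)+1$, then $W_{F,d}(a)=q(Z(a)-1)$ for all $a\in F$.
\end{lemma}
\begin{proof}
Since $q-1$ and $q+1$ are coprime, each $x\in F^*$ is uniquely a product $hu$ with $h\in\F_q^*$ and $u\in U$.  We have $d\equiv 1\pmod{q-1}$ and $d\equiv -7\pmod{q+1}$, so $x^d+ax=h(u^{-7}+au)$.  The trace of this element from $F$ to $\F_q$ is
\[
h(u^{-7}+au+u^7+a^qu^{-1})=hu^{-7}g_a(u^2).
\]
Hence for fixed $u$, the sum of $(-1)^{\Tr(x^d+ax)}$ over $h\in\F_q^*$ is $q-1$ if $g_a(u^2)=0$, and is $-1$ otherwise.  Squaring permutes $U$, so on including the term $x=0$ we obtain $W_{F,d}(a)=1+qZ(a)-(q+1)$.
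\end{proof}

Parts (i) and (ii) of Theorem \ref{main} therefore follow from the next statement.

\begin{theorem}\label{roots}
For every $a\in F$ we have $Z(a)\leq 5$.  If $m$ is even, then also $Z(a)\neq 4$.
\end{theorem}

\section{Action of the conjugate-reciprocal map}\label{action}

Following \cite{HKL}, we call $x\mapsto x^{-q}$ the {\it conjugate-reciprocal map}.  It is injective on $\acF^*$, and its set of fixed points is $U$.  It permutes the roots of $g_a$, because these are nonzero and $g_a(r^{-q})=r^{-7q}g_a(r)^q$ for all $r\in\acF^*$.

Berlekamp's sum gives the parity of such a permutation.  For a permutation $\pi$ of $\{1,\ldots,n\}$, let $\inv(\pi)$ be the number of its inversions, that is, of pairs $i<j$ with $\pi(i)>\pi(j)$.  Integers in equations over $\acF$ are read modulo $2$.

\begin{lemma}\label{parity}
Let $r_1,\ldots,r_n\in\acF^*$ be distinct, and suppose that $\pi$ is a permutation with $r_i^{-q}=r_{\pi(i)}$ for all $i$.  Then $T=\sum_{i<j}r_i/(r_i+r_j)$ satisfies
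\[
T^q=T+\binom{n}{2}+\inv(\pi).
\]
\end{lemma}
\begin{proof}
For $i\neq j$ put $t_{i,j}=r_i/(r_i+r_j)$, so that $t_{j,i}=t_{i,j}+1$.  Then
\[
t_{i,j}^q=\frac{r_{\pi(i)}^{-1}}{r_{\pi(i)}^{-1}+r_{\pi(j)}^{-1}}=t_{\pi(j),\pi(i)}=t_{\pi(i),\pi(j)}+1,
\]
and so $T^q=\binom{n}{2}+\sum_{i<j}t_{\pi(i),\pi(j)}$.  The last sum has the same terms as $T$, except that the two indices are reversed in one term for each inversion of $\pi$.  Each reversal adds $1$.
\end{proof}

\section{Roots of the key polynomial}\label{key}

Fix $a\in F$, and put $b=a^q$ and $c=1+ab$.  Then
\begin{equation}\label{factor}
g_a(x)=(x^3+a)(x^4+b)+c \qquad\text{and}\qquad g_a'(x)=x^2(x^4+b).
\end{equation}
Since $g_a(0)\neq 0$, these formulas show that $g_a$ and $g_a'$ have a common root exactly when $c=0$.

\subsection{The inseparable case}

\begin{lemma}\label{inseparable}
Suppose that $c=0$.  Then $Z(a)\leq 4$, and $Z(a)\leq 2$ if $m$ is even.
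\end{lemma}
\begin{proof}
Here $g_a(x)=(x^3+a)(x^4+b)$.  The second factor has only one distinct root, and the first has at most three.  If $m$ is even, then $3\nmid q+1$, so cubing is injective on $U$ and the first factor has at most one root in $U$.
\end{proof}

\subsection{The separable case}

The following lemma replaces the computer calculation of \cite{HKL}.

\begin{lemma}\label{vanishing}
Suppose that $c\neq 0$, and let $r_1,\ldots,r_7$ be the seven distinct roots of $g_a$ in $\acF$.  Then $T=\sum_{i<j}r_i/(r_i+r_j)$ lies in $\F_2$.
\end{lemma}
\begin{proof}
Put $y_i=r_i^3+a$, so that $y_i(r_i^4+b)=c$ by \eqref{factor}.  For $i\neq j$ it follows that
\[
(r_i+r_j)^4y_iy_j=\bigl((r_i^4+b)+(r_j^4+b)\bigr)y_iy_j=c(y_j+y_i)=c(r_i^3+r_j^3).
\]
Divide by $(r_i+r_j)^3$ and write $t_{i,j}=r_i/(r_i+r_j)$.  The right side becomes $c\bigl(t_{i,j}^3+(t_{i,j}+1)^3\bigr)$, and so
\begin{equation}\label{pair}
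(r_i+r_j)y_iy_j=c\,(t_{i,j}^2+t_{i,j}+1).
\end{equation}

To sum this identity we need a few of the power sums $p_k=\sum_i r_i^k$.  The first three elementary symmetric functions of the roots are $e_1=e_2=0$ and $e_3=a$.  Thus $p_1=0$, $p_4=p_1^4=0$, and $p_3=e_1^3-3e_1e_2+3e_3=a$.  Adding the seven equations $g_a(r_i)=0$ gives $p_7=ap_4+bp_3+1=c$.  Also $\sum_j y_j=p_3+7a=0$, which says that $\sum_{j\neq i}y_j=y_i$ for each $i$.

Summing \eqref{pair} over the $21$ pairs $i<j$ now gives
\[
c\,(T^2+T+1)=\sum_i r_iy_i\sum_{j\neq i}y_j=\sum_i r_iy_i^2=p_7+a^2p_1=c.
\]
Hence $T^2=T$.
\end{proof}

\begin{proposition}\label{separable}
Suppose that $c\neq 0$.  Then the conjugate-reciprocal map induces an odd permutation of the seven roots of $g_a$, and $Z(a)\in\{0,1,2,3,5\}$.
\end{proposition}
\begin{proof}
Call the permutation $\pi$.  It has exactly $Z(a)$ fixed points.  Lemma \ref{vanishing} gives $T^q=T$, so Lemma \ref{parity} gives $\inv(\pi)\equiv\binom{7}{2}\equiv 1\pmod 2$.  A permutation of seven objects that fixes at least four of them is the identity, a transposition, or a $3$-cycle.  Of these only a transposition is odd, and it has five fixed points.
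\end{proof}

\subsection{Conclusion}

Lemma \ref{inseparable} and Proposition \ref{separable} prove Theorem \ref{roots}, and Lemma \ref{niho} then yields parts (i) and (ii) of Theorem \ref{main}.  If $m=1$, then $d=5\equiv 2\pmod 3$ is degenerate, and $\Tr(x^5+ax)=\Tr(x^2+ax)=\Tr((1+a)x)$ for all $x\in F$.  So $W_{F,d}(1)=4=2q$, and $W_{F,d}(a)=0$ for the other two elements $a\in F^*$.  This proves part (iii). \qed

\end{document}
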